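\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Milnor monodromy of graphic arrangements]{A short proof of the
M\u{a}cinic--Papadima theorem on Milnor fibers of graphic arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
M\u{a}cinic and Papadima determined the monodromy on the first rational
homology of the Milnor fiber for all subarrangements of the Coxeter
arrangements of types $A$, $B$ and $D$. We give an elementary proof of
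their results. The topology is reduced to one system of linear equations
depending on a parameter. The exceptional arrangements $D_3$ and $D_4$
are found by adding up the vertex degrees of a graph.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sect:intro}

Let $\A$ be a central arrangement of $n\ge 1$ hyperplanes in $\C^\ell$,
and let $f$ be the product of their defining linear forms. The complement
$M=\{f\ne 0\}$ fibers over $\C^*$, with \emph{Milnor fiber}
$F=\{f=1\}$. The monodromy $h\colon F\to F$ is multiplication by
$e^{2\pi i/n}$. Letting $t$ act as $h_*$, we may write
\begin{equation}
\label{eq:cyclo}
H_1(F,\Q)\cong\bigoplus_{d\ge 1}\big(\Q[t]/\Phi_d\big)^{b_d},
\end{equation}
where the $\Phi_d$ are the cyclotomic polynomials, and $b_d=0$ unless
$d\mid n$. One would like to read the exponents $b_d$ from the
intersection lattice of $\A$.

The relevant lattice invariants come from the Orlik--Solomon algebra
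$A^*$ of $\A$ over a field of characteristic $p>0$. The space $A^1$ has a
basis $\{a_H\}_{H\in\A}$, and multiplication by $\omega_1=\sum_H a_H$
makes $A^*$ a cochain complex, the \emph{Aomoto complex}. Put
\[
\beta_p=\dim H^1(A^*,\omega_1).
\]
This number is unchanged by field extension, so we work over $\F_p$.

We call $\A$ \emph{graphic} if it is contained in the Coxeter arrangement
$B_\ell$. Its members, which we identify with their defining forms, are
then \emph{loops} $x_i$ and \emph{links} $x_i\pm x_j$, and they are the
edges of a graph whose vertices are the variables. The set of all links
is the Coxeter arrangement $D_\ell$. The purpose of this note is to give
a simple proof of the following three theorems of M\u{a}cinic and
Papadima \cite{MP}.

\begin{thm}
\label{thm:A}
For a graphic arrangement of $n$ hyperplanes and of rank at least $3$,
the following hold.
\begin{enumerate}
\item \label{a1} $b_d=0$ for all $d\notin\{1,3\}$.
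\item \label{a2} $\beta_p=0$ for all primes $p\ne 3$.
\item \label{a3} $b_3=\beta_3$. In particular, $\beta_3=0$ when
$3\nmid n$.
\item \label{a4} The $\Q[t]$--module $H_1(F,\Q)$ is isomorphic to
\[
\Big(\frac{\Q[t]}{t-1}\Big)^{n-1}\oplus
\Big(\frac{\Q[t]}{\Phi_2}\oplus\frac{\Q[t]}{\Phi_4}\Big)^{\beta_2}\oplus
\Big(\frac{\Q[t]}{\Phi_3}\Big)^{\beta_3}\oplus
\Big(\frac{\Q[t]}{\Phi_5}\Big)^{\beta_5}.
\]
\end{enumerate}
\end{thm}

Say that $\A$ is \emph{exceptional} if it becomes $D_3$ or $D_4$ after a
linear change of coordinates and the removal of variables that do not
occur. These operations affect neither $b_d$ nor $\beta_p$. Two
arrangements are \emph{lattice-isotopic} if their essential versions are
joined by a smooth path of arrangements with constant intersection
lattice.

\begin{thm}
\label{thm:B}
A graphic arrangement of rank at least $3$ is lattice-isotopic to $D_3$
or $D_4$ if and only if it is exceptional. In that case
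\[
H_1(F,\Q)\cong\big(\Q[t]/(t-1)\big)^{n-1}\oplus\Q[t]/(t^2+t+1).
\]
In all other cases, $H_1(F,\Q)\cong\big(\Q[t]/(t-1)\big)^{n-1}$.
\end{thm}

For $\zeta\in\C^*$, let $\C_\zeta$ be the rank one local system on $M$
with monodromy $\zeta$ around every hyperplane.

\begin{thm}
\label{thm:C}
For a graphic arrangement of any rank, and a root of unity $\zeta$ of
prime order $p$, one has $\dim_\C H_1(M,\C_\zeta)=\beta_p$.
\end{thm}

The proof in \cite{MP} draws on the comparison theorem for twisted
cohomology of Esnault--Schechtman--Viehweg and
Schechtman--Terao--Varchenko \cite{ESV,STV}, on a vanishing theorem of
Yuzvinsky \cite{Yu}, on the modular bounds of Cohen--Orlik and
Papadima--Suciu \cite{CO,PS1}, and on the isotopy invariance of twisted
homology. Its longest step is the computation of $\beta_3$, by a nested
case analysis of graphs.

Later work recovers parts of the result. Bailet \cite{Ba} treats
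connected graphs of type $A$ with at least five vertices, by a smaller
case analysis combined with general vanishing theorems. Papadima and
Suciu \cite{PS2} prove $b_3=\beta_3\le 2$ for a class of arrangements
containing the graphic ones, by way of a non-realizability theorem for
matroids. Xie, Yu and Zheng \cite{XYZ} use Hodge theory to show that
$b_d=0$ for $d\ge 5$, for all real arrangements of rank at least $3$.
None of these results replaces the classification at the prime $3$.

We use none of the theorems just listed. Our tools are textbook ones: the
Wang sequence, the Orlik--Solomon algebra in degree $2$, and Randell's
presentation of $\pi_1(M)$. The presentation gives a linear system over
$\Z[t]$ which computes $b_d$ when $t$ is a complex root of unity of order
$d>1$, and computes $\beta_p$ when $t=1\in\F_p$. Every estimate that we
need for $b_d$ follows from this in a few lines
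(Section~\ref{sect:system}). The case analysis is replaced by a count
(Section~\ref{sect:three}). If $\beta_3\ne 0$, then each variable that
occurs in $\A$ occurs in at least half of its members. A member involves
at most two variables, so there are at most four variables.

Several ideas here are borrowed. Bounding $b_d$ by $\beta_p$ and then
computing $\beta_p$ is the strategy of \cite{MP}. Computing $H_1(F)$ from
a presentation of $\pi_1(M)$ is the method of Cohen and Suciu \cite{CS1},
and a deformation of the Aomoto complex by $t$--integers was constructed
by Yoshinaga \cite{Yo}. Lemmas \ref{lem:vanish}, \ref{lem:modular} and
\ref{lem:pencil} are special cases of results from \cite{Li},
\cite{CO,PS1} and \cite{BDS,DP} respectively; for the specialization
argument in Lemma~\ref{lem:modular}, see also \cite{MS}. The relation
between cocycles mod $3$ and $3$--nets is in \cite{PS2}. The matching
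argument in Lemma~\ref{lem:half} is the classical one showing that a
proper subsquare of a Latin square has at most half its order; similar
matchings of linear forms appear in \cite{DS,SS}. I have not seen it
applied to graphic arrangements.

\section{Milnor fibers and the fundamental group}
\label{sect:milnor}

This section collects the standard topology that we need.

\subsection{}
\label{ss:wang}
Put $G=\pi_1(M)$ and $\nu=f_*\colon G\to\pi_1(\C^*)=\Z$. A
\emph{meridian} of $H\in\A$ is an element of $G$ freely homotopic to the
positively oriented boundary of a small holomorphic disc, transverse to
$H$ at a point lying on no other hyperplane. The meridians of $H$ form a
conjugacy class, on which $\nu=1$. In particular $\nu$ is onto, and $F$
is connected.

Let $\zeta$ be a root of unity of order $d$. The Wang sequence of the
Milnor fibration, with coefficients in $\C_\zeta$, reads
\[
H_1(F,\C)\xrightarrow{\;\zeta h_*-1\;}H_1(F,\C)\longrightarrow
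H_1(M,\C_\zeta)\longrightarrow\C\xrightarrow{\;\zeta-1\;}\C .
\]
By \eqref{eq:cyclo}, the cokernel of the first map has dimension $b_d$.
As $H_1(M,\C)=\C^n$, we get
\begin{equation}
\label{eq:wang}
b_1=n-1,\qquad b_d=\dim H_1(M,\C_\zeta)\quad\text{for } d>1 .
\end{equation}

Suppose $d>1$. The space $H^1(G,\C_\zeta)$ is dual to
$H_1(M,\C_{\zeta^{-1}})$, so it has dimension $b_d$ too. It is the
quotient of the space of \emph{crossed homomorphisms},
\[
c\colon G\to\C,\qquad c(gg')=c(g)+\zeta^{\nu(g)}c(g'),
\]
by the line of \emph{principal} ones, which is spanned by
$g\mapsto\zeta^{\nu(g)}-1$. Note that a principal crossed homomorphism
takes the same value on all meridians.

\subsection{}
\label{ss:diagram}
Suppose that $\A$ is defined over the reals and has rank at least $2$.
For a rank $2$ flat $X$, let $\A_X$ be the set of hyperplanes containing
$X$, and put $m_X=|\A_X|$.

A generic real affine plane meets $\A$ in $n$ lines. Any two of them
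cross, and the crossing points correspond to the rank $2$ flats, with
$m_X$ lines through the point of $X$. Choose coordinates in the plane so
that no line is vertical and no two crossings lie on the same vertical.
The crossings cut the lines into \emph{arcs}, bounded or not. At each
crossing, we number the lines through it in the order of their slopes.

By Zariski's theorem on generic plane sections \cite[Chapter 1]{D}, the
complement of the complexified lines has fundamental group $G$. Randell's
presentation of this group is as follows.

\begin{theorem}[\cite{R}; see also {\cite[\S 5.3]{OT}}, \cite{CS2}]
\label{thm:randell}
The group $G$ has a presentation with one generator for each arc, this
generator being a meridian of the hyperplane that contains the arc, and
with the following relations. At a crossing of $m$ lines, let $g_i$ and
$g_i'$ be the generators of the arcs of the $i$th line immediately to the
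left and to the right. Put $w_i=g_1\cdots g_i$ and $w_0=1$. Then
\begin{equation}
\label{eq:randell}
g_i'=w_{i-1}\,g_i\,w_{i-1}^{-1},\qquad g_i\,w_m=w_m\,g_i
\qquad(1\le i\le m).
\end{equation}
\end{theorem}

\section{Crossed homomorphisms and Aomoto complexes}
\label{sect:system}

In this section, $\A$ is any real central arrangement of rank at
least $2$.

\subsection{}
Let $\kk$ be a field, let $t\in\kk$, and write
$[m]_t=1+t+\dots+t^{m-1}$. Attach an unknown in $\kk$ to each arc. At a
crossing of $m$ lines, denote by $c_i$ and $c_i'$ the unknowns attached
to the arcs of $g_i$ and $g_i'$, and put
\[
s_i=c_1+tc_2+\dots+t^{i-1}c_i,\qquad s_0=0 .
\]
Impose, at every crossing and for $1\le i\le m$, the equations
\begin{align}
c_i'&=s_i-ts_{i-1}, \label{eq:pass}\\
[m]_t\,c_i&=s_m . \label{eq:turn}
\end{align}
Let $N(\kk,t)$ be the dimension of the space of solutions.

We write elements of $A^1$ as $\eta=\sum_H\eta_Ha_H$, call the $\eta_H$
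\emph{weights}, and call $\eta$ a \emph{cocycle} if $\omega_1\eta=0$.
The coboundaries are the elements with constant weights.

\begin{prop}
\label{prop:system}
If $\zeta\in\C^*$ has finite order $d>1$, then $N(\C,\zeta)=1+b_d$. If
$p$ is prime, then $N(\F_p,1)=1+\beta_p$. Moreover, $\eta$ is a cocycle
if and only if
\begin{equation}
\label{eq:cocycle}
m_X\,\eta_H=\sum_{K\in\A_X}\eta_K
\end{equation}
for all rank $2$ flats $X$ and all $H\in\A_X$.
\end{prop}

\begin{proof}
A crossed homomorphism $c$ is given by its values on the generators,
subject only to the condition that the two sides of each relation receive
the same value. With $t=\zeta$ we have $c(w_i)=s_i$. The first relation
in \eqref{eq:randell} says that $g_i'w_{i-1}=w_i$, and gives
\eqref{eq:pass}. The second gives $c_i+\zeta s_m=s_m+\zeta^mc_i$, which
is \eqref{eq:turn} multiplied by $1-\zeta$. Hence $N(\C,\zeta)=1+b_d$, by
\S\ref{ss:wang}.

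Next, $A^2$ is a direct sum over the rank $2$ flats $X$. If
$a_1,\dots,a_m$ are the generators indexed by $\A_X$, then the summand of
$X$ has basis $a_1a_2,\dots,a_1a_m$, and $a_ia_j=a_1a_j-a_1a_i$; see
\cite[\S 3.1]{OT}. With $\sigma=\eta_1+\dots+\eta_m$, the component of
$\omega_1\eta$ in this summand is
\[
\sum_{i,j}\eta_j\,a_ia_j=\sum_{i\ge 2}(m\eta_i-\sigma)\,a_1a_i .
\]
The $m$ numbers $m\eta_i-\sigma$ add up to zero, so this component
vanishes exactly when all of them do. This proves \eqref{eq:cocycle}.

Finally, for $t=1$, equation \eqref{eq:pass} says that the unknowns are
constant along each line, and \eqref{eq:turn} becomes
\eqref{eq:cocycle}. Hence $N(\F_p,1)=1+\beta_p$.
\end{proof}

We deduce two upper bounds and a lower bound.

\begin{lemma}
\label{lem:vanish}
If $d>1$ divides none of the numbers $m_X$, then $b_d=0$.
\end{lemma}

\begin{proof}
Take $t=\zeta$ of order $d$. At each crossing $[m]_t\ne 0$, so
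$c_1=\dots=c_m$ by \eqref{eq:turn}. Then
$c_i'=([i]_t-t[i-1]_t)\,c_1=c_1$ by \eqref{eq:pass}. Thus a solution
takes a single value on all the arcs at a crossing. The union of the
lines is connected, so every solution is constant, and
$N(\C,\zeta)\le 1$.
\end{proof}

\begin{lemma}
\label{lem:modular}
If $d>1$ is a power of the prime $p$, then $b_d\le\beta_p$.
\end{lemma}

\begin{proof}
The matrix of the system has entries in $\Z[t]$. A minor that vanishes at
a root of unity $\zeta$ of order $d$ is divisible by $\Phi_d$ in $\Z[t]$.
Since $\Phi_d(1)=p$, it also vanishes at $1\in\F_p$. Therefore
$N(\C,\zeta)\le N(\F_p,1)$.
\end{proof}

\begin{lemma}
\label{lem:pencil}
If $f=Q_1Q_2Q_3$, with nonconstant polynomials $Q_i$ such that
$Q_1+Q_2+Q_3=0$, then $b_3\ge 1$.
\end{lemma}

\begin{proof}
Let $M'\subset\C^2$ be the complement of the three lines $uv(u+v)=0$, and
consider $\varphi=(Q_1,Q_2)\colon M\to M'$. At a point lying on just one
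hyperplane of $\A$, one of the $Q_i$ vanishes to first order and the
other two are nonzero. So $\varphi_*$ sends meridians to meridians, and
its image contains the image of a meridian for each of the three lines.
In particular, $\varphi_*$ preserves $\nu$.

Let $\zeta$ have order $3$. The real picture of $M'$ has a single
crossing, so $\pi_1(M')$ is generated by $g_1,g_2,g_3$. The values
$(c_1,c_2,c_3)=(-\zeta,1,0)$ satisfy \eqref{eq:turn}, both sides being
zero. They therefore define a crossed homomorphism
$c\colon\pi_1(M')\to\Z[\zeta]$. Modulo $1-\zeta$, it is an ordinary
homomorphism to $\F_3$, hence constant on conjugacy classes. Thus
$c\equiv 1$ on all meridians of the second line, and $c\equiv 0$ on all
those of the third. It follows that the crossed homomorphism
$c\circ\varphi_*$ takes different values on two meridians in $G$, and so
it is not principal.
\end{proof}

\section{Mod $p$ cocycles of graphic arrangements ($p\ne 3$)}
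\label{sect:notthree}

From now on $\A$ is graphic.

\subsection{Flats of rank $2$}
\label{ss:flats}
Let $H\ne K$ be in $\A$, and $X=H\cap K$. Then $\A_X$ consists of the
members of $\A$ that are linear combinations of the forms $H$ and $K$.
If these two forms together involve only the variables $x_i$ and $x_j$,
then $\A_X$ is contained in
\[
\B_{ij}=\{x_i,\;x_j,\;x_i+x_j,\;x_i-x_j\}.
\]
Otherwise they have at most one variable in common, and a combination
with two nonzero coefficients involves at least three variables, unless
it eliminates a common one. In this case $m_X\le 3$, and $m_X=2$ if there
is no common variable.

Thus $m_X\le 4$ always, and $m_X=4$ only if $\A_X=\B_{ij}$ for some
$i,j$. We call such a set $\A_X$ a \emph{quadruple}. A link belongs to at
most one quadruple, and two quadruples share at most one member.

By \eqref{eq:cocycle}, a cocycle mod $p$ is constant on $\A_X$ if $m_X=2$
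or $p\nmid m_X$. If $p\mid m_X$, its weights on $\A_X$ add up to zero.

\begin{prop}
\label{prop:notthree}
If $\rk\A\ge 3$ and $p\ne 3$, then $\beta_p=0$.
\end{prop}

\begin{proof}
For $p\ge 5$, a cocycle is constant on every $\A_X$, hence constant.

Let $p=2$, and suppose that a cocycle has $\eta_H\ne\eta_K$. Any two
hyperplanes of different weights lie in a common quadruple; let $\B$ be
the one containing $H$ and $K$. As $\rk\A\ge 3$, some hyperplane lies
outside $\B$. Its weight differs from $\eta_H$ or from $\eta_K$, so it
belongs to a quadruple $\B'\ne\B$. Choose a link $L\in\B'$. It lies in no
other quadruple, so all hyperplanes outside $\B'$ have weight $\eta_L$.
These include three members of $\B$. The four weights on $\B$ add up to
zero, so they are all equal, a contradiction.
\end{proof}

\section{Mod $3$ cocycles of graphic arrangements}
\label{sect:three}

\begin{prop}
\label{prop:three}
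Let $\A$ be graphic, of rank at least $3$.
\begin{enumerate}
\item \label{t1} If $\beta_3\ne 0$, then $\A$ is exceptional.
\item \label{t2} If $\A$ is exceptional, then $b_3=\beta_3=1$.
\end{enumerate}
\end{prop}

\subsection{The counting lemma}
Let $\eta$ be a nonconstant cocycle mod $3$. We think of its weights as
colors, and let $\A_a$ be the set of hyperplanes of color $a\in\F_3$.
Three elements of $\F_3$ with sum zero are either all equal or all
distinct. By \S\ref{ss:flats}, any two hyperplanes of different colors
therefore lie in a unique set $\A_X$, which consists of exactly three
hyperplanes, one of each color. We call it a \emph{rainbow triple}. In
particular, all three colors occur.

\begin{lemma}
\label{lem:half}
Each $\A_a$ has $q=n/3$ members. A variable that occurs in some member of
$\A$ occurs in at least $n/2$ members.
\end{lemma}

\begin{proof}
Let $\{a,b,c\}=\F_3$ and $H\in\A_a$. The rainbow triples containing $H$
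match the members of $\A_b$ bijectively with those of $\A_c$. This gives
the first assertion.

Fix a variable $x$, and let $e_a$ be the number of members of $\A_a$ that
involve it. The form $H$ is a linear combination of each of the $q$
matched pairs. If $H$ involves $x$, then so does a member of every pair.
Hence
\[
e_a>0\quad\Longrightarrow\quad e_b+e_c\ge q .
\]
If $e_0,e_1,e_2$ are all positive, we add three such inequalities and get
$e_0+e_1+e_2\ge 3q/2$. If instead $e_a>0=e_c$, then $e_b\ge q>0$, and
this in turn gives $e_a\ge q$. The total is then at least $2q$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:three}\eqref{t1}}
Discard the variables that do not occur, and let $\ell\ge 3$ be the
number of those remaining. Let $\deg x_i$ be the number of members of
$\A$ involving $x_i$, and let $\lambda$ be the number of loops. By
Lemma~\ref{lem:half},
\begin{equation}
\label{eq:count}
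\ell\cdot\frac n2\;\le\;\sum_{i=1}^{\ell}\deg x_i\;=\;2n-\lambda .
\end{equation}
So $\ell\le 4$. If $\ell=4$, then $\lambda=0$ and all degrees equal
$n/2$; thus $\A\subset D_4$ and $n$ is even. If $\ell=3$, then
$\A\subset B_3$. Moreover $3\mid n$, and $n\ne 3$ because a single
rainbow triple has rank $2$. Since $|D_4|=12$ and $|B_3|=9$, we conclude
that
\[
\A=D_4,\qquad\text{or}\qquad\A=B_3,\qquad\text{or}\qquad n=6 .
\]
The arrangement $B_3$ is the union of the overlapping quadruples
$\B_{12}$, $\B_{13}$, $\B_{23}$. As $\eta$ would be constant on each of
them, this case does not occur.

It remains to recognize $D_3$ when $n=6$. Take forms $u\in\A_0$ and
$v\in\A_1$, and let $w$ be the member of $\A_2$ outside their rainbow
triple. Then $u,v,w$ are linearly independent. Let $u',v',w'$ be the
other members of $\A_0,\A_1,\A_2$. By independence, $\{u,v,w'\}$,
$\{u,v',w\}$ and $\{u',v,w\}$ are rainbow triples. Rescaling the forms,
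we may assume that $w'=u-v$ and $v'=u-w$. The span of $v'$ and $w'$
contains a member of $\A_0$ and does not contain $u$, so it contains
$u'$. As $u'$ is also in the span of $v$ and $w$, it is a multiple of
$v-w$. In coordinates such that $u=y_1+y_2$, $v=y_1+y_3$ and $w=y_2+y_3$,
the six forms are those of $D_3$. \qed

\subsection{Proof of Proposition \ref{prop:three}\eqref{t2}}
We may assume that $\A$ is $D_3$ or $D_4$. Two links in the same two
variables, or with no variable in common, determine a flat with $m_X=2$.
A cocycle mod $3$ is therefore determined by its weights on $x_1-x_2$,
$x_1-x_3$ and $x_2-x_3$. These weights add up to zero, so
$\beta_3\le 1$. On the other hand, with $f_{ij}=x_i^2-x_j^2$ we have
\[
f_{12}+f_{23}+f_{31}=0,\qquad
f_{12}f_{34}+f_{13}f_{42}+f_{14}f_{23}=0 .
\]
The products of the three terms define $D_3$ and $D_4$ respectively.
Lemmas \ref{lem:pencil} and \ref{lem:modular} now give
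$1\le b_3\le\beta_3\le 1$. \qed

\section{Proof of Theorems A, B and C}
\label{sect:proofs}

\subsection{Proof of Theorem \ref{thm:A}}
Part \eqref{a2} is Proposition~\ref{prop:notthree}. Since $m_X\le 4$,
Lemma~\ref{lem:vanish} gives $b_d=0$ for $d\ge 5$, while
$b_2,b_4\le\beta_2=0$ by Lemma~\ref{lem:modular}. This proves
\eqref{a1}. By Proposition~\ref{prop:three} and Lemma~\ref{lem:modular},
\begin{equation}
\label{eq:final}
b_3=\beta_3=
\begin{cases}
1 & \text{if $\A$ is exceptional,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
This proves \eqref{a3}, as $b_3=0$ when $3\nmid n$. For \eqref{a4},
substitute these values and $b_1=n-1$ in \eqref{eq:cyclo}. \qed

\subsection{Proof of Theorem \ref{thm:B}}
An exceptional arrangement is lattice-isotopic to $D_3$ or $D_4$, because
the complex general linear group is connected. Conversely, if $\A$ is
lattice-isotopic to one of them, then it has the same lattice, hence
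$\beta_3=1$, and so it is exceptional by Proposition~\ref{prop:three}.
The two formulas follow from Theorem~\ref{thm:A} and \eqref{eq:final}.
\qed

\subsection{Proof of Theorem \ref{thm:C}}
By \eqref{eq:wang}, the claim is that $b_p=\beta_p$. In rank at least
$3$, this is contained in Theorem~\ref{thm:A}. In rank $1$, the fiber $F$
is contractible and $\omega_1$ spans $A^1$, so both numbers vanish.

In rank $2$ there is a single crossing, with $m=n$. Equation
\eqref{eq:pass} merely expresses the $c_i'$ in terms of the $c_i$. From
\eqref{eq:turn} we get $N(\kk,t)=n-1$ if $[n]_t=0$, and $N(\kk,t)=1$
otherwise. Both for $(\kk,t)=(\C,\zeta)$ and for $(\kk,t)=(\F_p,1)$, the
condition $[n]_t=0$ means that $p\mid n$. Hence $b_p=\beta_p$, by
Proposition~\ref{prop:system}. \qed

\end{document}
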